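\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\MW}{\mathrm{MW}}
\newcommand{\Leb}{\mathrm{Leb}}

\title{Marked empirical processes with irregular weights\\ for unit root time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a unit root process $S_i=S_{i-1}+\eps_i$ with stationary causal errors, and the marked empirical process $\alpha_n(x)=\sum_{i\le n}g(S_{i-1}/a_n)\{\one(\eps_i\le x)-F(x)\}$. This paper asks how irregular the weight $g$ may be. For general short-memory errors, the limit is derived under the Maxwell--Woodroofe condition. When the variance is finite, $g$ may be any locally Lipschitz function and a bias term appears. When the tail index is $\alpha<2$, $g$ may be H\"older of any order above $\alpha/2$. Both thresholds are sharp. For linear errors whose innovations have a density and a polynomially decaying characteristic function, $g$ need not be continuous, and convergence is uniform on the whole line. Under short memory with $\alpha>1$, every locally square integrable $g$ is allowed, which is the largest class for which the limit is defined. Under long memory, a necessary and sufficient condition on $g$ is obtained, assuming only two moments.
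\end{abstract}

\section{Introduction}

Consider the autoregression $X_i=\beta X_{i-1}+\eps_i$ with $\beta=1$ and $X_0=0$, so that $X_i=S_i:=\eps_1+\dots+\eps_i$. Here $\eps_i$ is a fixed measurable function of $(\eta_i,\eta_{i-1},\dots)$, the $\eta_i$ are i.i.d., and $F$ is the distribution function of $\eps_i$. Quantile inference and goodness-of-fit testing for this model both lead to the marked empirical process
\begin{equation}\label{alpha}
\alpha_n(x)=\sum_{i=1}^n g(S_{i-1}/a_n)\,u_i(x),\qquad u_i(x)=\one(\eps_i\le x)-F(x),
\end{equation}
where $a_n$ normalizes $S_n$ and $g$ is a real Borel function.

Chan and Zhang \cite{CZ} introduced (\ref{alpha}) for continuous weights. Their short-memory result (Theorem 2.1 there) gives a stochastic integral limit, uniformly on compact intervals. It requires a Lipschitz weight when the tail index is $\alpha<2$. In all other cases it requires a H\"older exponent greater than one, which only constants have. Their long-memory result (Theorem 3.1 there) requires a Lipschitz weight, more than four moments, and an innovation density with four to six derivatives.

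For fixed $x$, (\ref{alpha}) is a sample covariance of a kind much studied in econometrics. Serial dependence is known to add a bias term to the limit. See Hansen \cite{Ha} for linear weights, and Ibragimov and Phillips \cite{IP}, Lin and Wang \cite{LW}, Liang et al.\ \cite{LPWW} and Peng and Wang \cite{PW} for smooth weights. Hu, Phillips and Wang \cite{HPW} treat power functions. Wang \cite{Wa} allows piecewise continuous weights when the sum is a martingale, and Azmoodeh et al.\ \cite{Az} allow weights of bounded variation in Riemann sums driven by Gaussian processes with long memory. To our knowledge, the admissible class of weights has not been determined when the marks are serially dependent and correlated with $S_{i-1}$.

The purpose of this paper is to determine that class. One would like the limit theorem to hold for every continuous $g$ and every short-memory process. This is false. Theorem \ref{T1} proves it for Lipschitz weights when the variance is finite, and for H\"older weights of order above $\alpha/2$ when $\alpha<2$. Theorem \ref{T2} shows that neither threshold can be lowered, even for $1$-dependent errors with smooth conditional densities. The obstruction is arithmetic, and it is absent for linear processes with mildly smooth innovations. For these, Theorems \ref{T3} and \ref{T4} remove all continuity from $g$. The residual process, also studied in \cite{CZ}, is not considered here.

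Let $\F_j=\sigma(\eta_j,\eta_{j-1},\dots)$, $\E_j=\E(\cdot\,|\F_j)$ and $\mathcal P_j=\E_j-\E_{j-1}$. Write $\|\cdot\|$ for the $L^2$ norm of a random variable and $\|\cdot\|_p$ for the $L^p(\R)$ norm of a function. Let $z_i$ be a square integrable function of $(\eta_i,\eta_{i-1},\dots)$ with values in a Hilbert space. We say that $\{z_i\}$ satisfies the Maxwell--Woodroofe condition (MW) \cite{MW} if
\[
\|z\|_{\MW}:=\|z_0\|+\sum_{r\ge0}2^{-r/2}\|\E_0(z_1+\dots+z_{2^r})\|<\infty .
\]
We say that it satisfies Gordin's condition (G) if $\sum_{i\ge1}\E_0z_i$ converges in $L^2$. Condition (G) implies (MW).

Short-memory errors are treated in Section \ref{S2} and long-memory errors in Section \ref{S3}. Section \ref{S4} contains the proofs.

\section{Short-memory error processes}\label{S2}

Put $\bar S_n(t)=S_{[nt]}/a_n$, $W_n(t,x)=n^{-1/2}\sum_{i\le nt}u_i(x)$ and $v_i(x)=\E_{i-1}u_i(x)$. Let $J$ be either $[-A,A]$ or $\R$, and let $H^1(J)$ be the Sobolev space with squared norm $\int_J(v^2+v'^2)$. We use the following assumptions.
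\begin{itemize}
\item[(A1)] For the values of $x$ under consideration, the finite-dimensional distributions of $(\bar S_n,W_n)$ converge to those of $(S,W)$, where $S$ is c\`adl\`ag, and $\max_{i\le n}|S_i|=O_p(a_n)$.
\item[(A2)] One of the following holds.
\begin{itemize}
\item[(i)] $\E\eps_0=0$, $\E\eps_0^2<\infty$ and $a_n=\sqrt n$. Either $\{\eps_i\}$ satisfies (MW), $\sigma^2:=\lim\E S_n^2/n>0$ and $g$ is locally Lipschitz; or $\sum_i\|\mathcal P_0\eps_i\|<\infty$ and $g\in C^1$.
\item[(ii)] $\eps_0$ has infinite variance and is in the domain of attraction of a stable law of index $\alpha\in(0,2]$, and $n\E\min(\eps_0^2/a_n^2,1)\asymp1$. The weight $g$ is locally H\"older of order $\nu\in(\alpha/2,1]$, or $\nu=1$ if $\alpha=2$, and
\begin{equation}\label{incr}
\E\min(|S_k|/a_n,1)^{2\nu}\le Ck/n,\qquad k\le n .
\end{equation}
\end{itemize}
\item[(A3)] $\{u_i(x)\}$ satisfies (MW).
\item[(A4)] $F$ is continuous and $\{v_i\}$ satisfies (MW) in $H^1(J)$.
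\end{itemize}

\begin{theorem}\label{T1}
Suppose that (A1)--(A3) hold. Then, jointly for finitely many $x$,
\begin{equation}\label{lim1}
\frac{\alpha_n(x)}{\sqrt n}\stackrel{\mathcal L}{\longrightarrow}\int_0^1g(S(t-))\dd W(t,x)+\Lambda(x)\int_0^1g'(S(t))\dd t .
\end{equation}
In case (i), (A1) is automatic and $\Lambda(x)$ is the Ces\`aro sum of $\sum_{k\ge1}\E\eps_0u_k(x)$. In case (ii), the last term is absent. If (A4) holds, the convergence takes place in $\ell^\infty(J)$ and the limit has continuous paths. Condition (\ref{incr}) is not needed if (G) holds in place of (MW) in (A3) and (A4).
\end{theorem}

\begin{remark}
Conditions (A3)(i) and (A4) of \cite{CZ} imply (G), in $\R$ and in $H^1[-A,A]$ respectively. Their condition (A3)(ii) implies (MW) and forces $\alpha<1$. In that case one may take $\nu\le1/2$, and (\ref{incr}) follows by subadditivity. Theorem \ref{T1} therefore covers all the dependence conditions of \cite[Theorem 2.1]{CZ}. We state (A1) jointly because the limit depends on the joint law of $(S,W)$. For Gaussian errors with density $f$, $\Lambda(x)=-f(x)\sum_{k\ge1}\E\eps_0\eps_k$, so the bias term cannot be omitted.
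\end{remark}

\begin{theorem}\label{T2}
In each case below there are $1$-dependent errors with a $C^\infty$ conditional density that satisfy (A1) and (A4), with $J=\R$ and with (G), and have the stated property.
\begin{itemize}
\item[(a)] The errors are bounded, satisfy (MW), and have $\sigma>0$. For every increasing concave $\omega$ with $\omega(h)\to0$ and $\omega(h)/h\to\infty$ as $h\downarrow0$, there is a bounded $g$ with $|g(y)-g(z)|\le\omega(|y-z|)$ such that $\alpha_n(0)/\sqrt n$ is not tight.
\item[(b)] The errors have any prescribed tail index $\alpha\in(0,2)$. There is a bounded $g$, H\"older of order $\alpha/2$, for which (\ref{lim1}) fails at $x=0$.
\end{itemize}
\end{theorem}

We turn to linear processes. Put $\phi(s)=\E e^{\ii s\eta_0}$ and $q(s)=\E\min(s^2\eta_0^2,1)$, and assume:
\begin{itemize}
\item[(L)] $\eps_i=\sum_{j\ge0}c_j\eta_{i-j}$ with $c_0=1$, $\eta_0$ has a density, and $|\phi(s)|\le C(1+|s|)^{-\delta}$ for some $\delta\in(0,1)$.
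\end{itemize}
Write $G(y)=\int_0^yg$. When $S$ is a Brownian motion with variance $\sigma^2$ and $g\in L^2_{\rm loc}$, define
\[
\mathcal D(g)=\frac{2}{\sigma^2}\Big\{G(S(1))-\int_0^1g(S(t))\dd S(t)\Big\}.
\]
This is $\sigma^{-2}$ times the quadratic covariation of $g(S)$ and $S$ studied in \cite{FPS}. By It\^o's formula it equals $\int_0^1g'(S(t))\dd t$ for smooth $g$.

\begin{theorem}\label{T3}
Assume (L). Suppose that $a_n^{-1}(\eta_1+\dots+\eta_n)$ converges in law to a nondegenerate stable variable of index $\alpha\in(0,2]$, with $a_n=\sqrt n$ if the variance is finite, and that
\begin{equation}\label{short}
\sum_j q(c_j)^{1/2}<\infty,\qquad \sum_jc_j\ne0 .
\end{equation}
Let $g\in L^2_{\rm loc}$, and if $\alpha\le1$ let $g$ also be bounded near the origin. Then (A1) holds with $S$ a stable L\'evy process, and
\begin{equation}\label{lim2}
\frac{\alpha_n(x)}{\sqrt n}\Longrightarrow\int_0^1g(S(t-))\dd W(t,x)+\Lambda(x)\mathcal D(g)\qquad\text{in }\ell^\infty(\R),
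\end{equation}
where $\Lambda(x)=\sum_{k\ge1}\E\eps_0u_k(x)$. If the variance is infinite, the last term is absent and $S$ and $W$ are independent.
\end{theorem}

\begin{remark}
For $\alpha>1$, $S$ has a continuous local time, which is positive at any given level with positive probability. Hence $\int_0^1g^2(S(t))\dd t<\infty$ a.s.\ if and only if $g\in L^2_{\rm loc}$, and the It\^o integral in (\ref{lim2}) exists for no larger class. This is the sense in which Theorem \ref{T3} is optimal. We do not prove non-tightness for $g\notin L^2_{\rm loc}$, and we claim no optimality for $\alpha\le1$.
\end{remark}

\begin{example}
If the variance is finite, the first part of (\ref{short}) reads $\sum|c_j|<\infty$. For the threshold weight $g(y)=\one(y>a)$, Tanaka's formula shows that $\mathcal D(g)$ is the occupation density of $S$ at $a$. Weights such as $\operatorname{sign}(y)$, $\log|y|$ and $|y-a|^{-\gamma}$ with $\gamma<1/2$ are also covered, with any finite value assigned at the singular point.
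\end{example}

\begin{example}
If $P(|\eta_0|>y)\sim Cy^{-\alpha}$ with $\alpha<2$, the first part of (\ref{short}) reads $\sum|c_j|^{\alpha/2}<\infty$, as in Hsing \cite{Hs}. For $c_j=j^{-\theta}$ this is $\theta>2/\alpha$. Example 2.2 of \cite{CZ} requires $\theta>3/\alpha$ when $\alpha\ge1$, and concerns fixed $x$ and Lipschitz $g$.
\end{example}

\section{Long-memory error processes}\label{S3}

In this section $c_j\sim j^{-\theta}L(j)$, where $1/2<\theta<1$ and $L>0$ is slowly varying. Put $H=3/2-\theta$ and $a_n=n^HL(n)$. If $\E\eta_0=0$ and $\E\eta_0^2<\infty$, then $\|S_k\|\le Ca_k$ and $\bar S_n$ converges in $D[0,1]$ to a nonzero multiple $Z$ of fractional Brownian motion with index $H$; see Davydov \cite{Da}. Let $f$ be the density of $\eps_0$.

\begin{theorem}\label{T4}
Assume (L), $\E\eta_0=0$ and $\E\eta_0^2<\infty$. For a real Borel function $g$, the following are equivalent.
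\begin{itemize}
\item[(a)] For every $A>0$, $\;n\,\Leb\{y\in[-A,A]:|g(y)|>a_n\}\to0$.
\item[(b)] $g$ is locally integrable and $\sup_{x\in\R}|a_n^{-1}\alpha_n(x)+f(x)G(S_n/a_n)|\to0$ in probability.
\item[(c)] $\alpha_n/a_n$ converges weakly in $\ell^\infty(\R)$ to a process with continuous paths.
\end{itemize}
The limit in (c) is then $-f(x)G(Z(1))$.
\end{theorem}

\begin{remark}
Condition (a) holds for every locally bounded $g$. When $L\equiv1$, it holds for every $g\in L^{1/H}_{\rm loc}$, and it holds for $|y-a|^{-\gamma}$ exactly when $\gamma<H$. For Lipschitz $g$, the limit is $-f(x)\int_0^1g(Z)\dd Z$, the integral found in \cite{CZ} with the sign of the expansions in \cite{HH,Wu03}. For $g\equiv1$, (b) is the uniform reduction principle of \cite{GS,HH,Wu03}, here with two moments.
\end{remark}

\section{Proofs}\label{S4}

Below, $C$ and $c$ are positive constants, and $Y_i=g(S_i/a_n)$ unless stated otherwise. Since $\max_{i\le n}|S_i|=O_p(a_n)$, a smooth cut-off lets us assume that $g$ has compact support whenever we prove convergence. As in Wu \cite{Wu04}, we split $u_i=m_i+v_i$, where $m_i(x)$ is a martingale difference. Put $\tau(x)=F(x)+\arctan x$. Convergence in $\ell^\infty(J)$ to a continuous limit follows from finite-dimensional convergence together with asymptotic equicontinuity for the distance $|\tau(x)-\tau(y)|$; see \cite[Section 1.5]{VW}.

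Under either dependence condition in (A2)(i), $\E S_k^2\le Ck$, and $S_k$ differs from a martingale with stationary ergodic square integrable differences by $o_p(\sqrt n)$, uniformly in $k\le n$; see \cite{GP,PU,Wu07}. In particular $\bar S_n$ converges in $D[0,1]$ to a Brownian motion with variance $\sigma^2$.

The first lemma uses the dyadic argument of Peligrad and Utev \cite{PU}, in the form of L\^e's stochastic sewing lemma \cite{Le}.

\begin{lemma}\label{sew}
Let $\{z_i\}$ satisfy (MW), and put $e_r=\|\E_0(z_1+\dots+z_{2^r})\|$. Let $Y_0,\dots,Y_{n-1}$ be any adapted real variables with $|Y_i|\le K$ and $\|Y_{i+k}-Y_i\|\le K\sqrt{k/n}$, and let $Y_i=0$ for $i\ge n$. Put $\Sigma_{r,b}=\sum_{b2^r<i\le(b+1)2^r}z_i$ and $A_r=\sum_{b\ge0}Y_{b2^r}\E_{b2^r}\Sigma_{r,b}$. Then, for $2^R\le n$,
\[
\E|A_R|\le CK\sqrt n\sum_{r\ge R}2^{-r/2}e_r,\qquad \E\Big|\sum_{i=1}^nY_{i-1}z_i\Big|\le CK\sqrt n\,\|z\|_{\MW}.
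\]
\end{lemma}

\begin{proof}
For $2^r<n$,
\[
A_r-A_{r+1}=\sum_{b\ \rm odd}(Y_{b2^r}-Y_{(b-1)2^r})\E_{b2^r}\Sigma_{r,b}+\sum_{b\ \rm odd}Y_{(b-1)2^r}(\E_{b2^r}-\E_{(b-1)2^r})\Sigma_{r,b}.
\]
Each sum has at most $n2^{-r}$ nonzero terms. In the first, each term has $L^1$ norm at most $K\sqrt{2^r/n}\,e_r$, except one term straddling $n$, which contributes at most $Ke_r$. The terms of the second are orthogonal, with norms at most $Ke_r$. Thus $\E|A_r-A_{r+1}|\le CK\sqrt n\,2^{-r/2}e_r$. For the least $r$ with $2^r\ge n$, $\E|A_r|\le Ke_r$. Summing gives the first bound. The second follows because $\sum Y_{i-1}z_i-A_0$ is a martingale with norm at most $K\sqrt n\|z_0\|$.
\end{proof}

In case (ii) of (A2), Karamata's theorem \cite{BGT} gives, without using (\ref{incr}),
\begin{equation}\label{tails}
\E\min(|\eps_0|/a_n,1)^{2\nu}=O(n^{-1}),\qquad \E\min(|\eps_0|/a_n,1)^{\nu}=o(n^{-1/2}).
\end{equation}
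By truncating $\xi$ and using the Cauchy--Schwarz inequality, it follows that
\begin{equation}\label{cross}
\E\{|\xi|\min(|\eps_0|/a_n,1)^\nu\}=o(n^{-1/2})\qquad\text{for every }\xi\in L^2 .
\end{equation}

\begin{lemma}\label{mart}
Let the errors satisfy (A2), and let the real sequence $\{z_i\}$ satisfy (MW). Let $g$ be bounded, with a bounded uniformly continuous derivative in case (i), and H\"older of order $\nu$ on $\R$ in case (ii). There are stationary martingale differences $\zeta_i\in L^2$, not depending on $g$, such that
\begin{equation}\label{exp}
\frac1{\sqrt n}\sum_{i=1}^nY_{i-1}z_i=\frac1{\sqrt n}\sum_{i=1}^nY_{i-1}\zeta_i+\Lambda\int_0^1g'(\bar S_n(t))\dd t+o_p(1).
\end{equation}
In case (i), $\Lambda$ is the Ces\`aro sum of $\sum_{k\ge1}\E\eps_0z_k$. In case (ii), that term is absent, and if $\{z_i\}$ satisfies (G) then only (\ref{tails}) is required of the errors.
\end{lemma}

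\begin{proof}
First assume (G). Put $\xi_i=\sum_{k\ge1}\E_iz_{i+k}$ and $\zeta_i=z_i+\xi_i-\xi_{i-1}$. Summation by parts gives
\begin{equation}\label{parts}
\sum_{i=1}^nY_{i-1}(z_i-\zeta_i)=Y_0\xi_0-Y_{n-1}\xi_n+\sum_{i=1}^{n-1}\xi_i(Y_i-Y_{i-1}).
\end{equation}
In case (ii) this is $o_p(\sqrt n)$ by (\ref{cross}). In case (i), $\max_{i\le n}|\eps_i|=o_p(\sqrt n)$, so (\ref{parts}) divided by $\sqrt n$ equals $n^{-1}\sum\xi_i\eps_ig'(S_{i-1}/\sqrt n)+o_p(1)$. By the ergodic theorem, $\sup_t|n^{-1}\sum_{i\le nt}(\xi_i\eps_i-\E\xi_0\eps_0)|\to0$. Since $g'(\bar S_n)$ is $C$-tight, approximating it by step functions yields (\ref{exp}) with $\Lambda=\E\xi_0\eps_0$.

In general, following Gordin and Peligrad \cite{GP}, put $\rho_i^{(m)}=m^{-1}\E_i(z_{i+1}+\dots+z_{i+m})$. Since $\E z_0=0$ and the remote past is trivial, $\E_0z_k\to0$ in $L^2$. Hence $\|\rho_0^{(m)}\|\to0$, and $z-\rho^{(m)}$ satisfies (G) with $\xi_0^{(m)}=m^{-1}\sum_{k\le m}\sum_{i\le k}\E_0z_i$. Also
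\[
\Big\|\E_0\sum_{i\le2^r}\rho_i^{(m)}\Big\|\le\min(e_r,2^r\|\rho_0^{(m)}\|),
\]
so $\|\rho^{(m)}\|_{\MW}\to0$ by dominated convergence. Apply (\ref{exp}) and Lemma \ref{sew} to $\rho^{(m')}-\rho^{(m)}$, which satisfies (G). With $g\equiv1$, the martingale central limit theorem shows that $\zeta_0^{(m)}$ is Cauchy in $L^2$. With $g=\arctan$, we then see in case (i) that $\Lambda^{(m)}=\E\xi_0^{(m)}\eps_0$ is Cauchy. Lemma \ref{sew} now lets us pass to the limit $m\to\infty$ in (\ref{exp}).
\end{proof}

\begin{lemma}\label{ito}
Let $\zeta_i\in L^2$ be stationary vector martingale differences, and let $\widetilde W_n(t)=n^{-1/2}\sum_{i\le nt}\zeta_i$.
\begin{itemize}
\item[(a)] Suppose that $(\bar S_n,\widetilde W_n)\to(S,W)$ in finite-dimensional distributions, with $S$ c\`adl\`ag. For bounded uniformly continuous $g$ and $\tilde g$, the pair $(n^{-1/2}\sum Y_{i-1}\zeta_i,\int\tilde g(\bar S_n)\dd t)$ converges in law to $(\int g(S(t-))\dd W,\int\tilde g(S)\dd t)$.
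\item[(b)] Let $\chi_i$ be a function of $\eta_i$ with infinite variance, such that $a_n^{-1}\sum_{i\le n}\chi_i$ has a nondegenerate stable limit. Then $(a_n^{-1}\sum_{i\le nt}\chi_i,\widetilde W_n(t))$ converges in finite-dimensional distributions to a pair of independent processes.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The $\widetilde W_n$ are $L^2$-bounded martingales in a filtration to which $\bar S_n$ is adapted. So the Brownian motion $W$ is a martingale in the filtration of $(S,W)$. Let $Y_i^d=Y_{[nj/d]}$ for $[nj/d]\le i<[n(j+1)/d]$, and let $\omega_g$ be a bounded continuous modulus of continuity for $g$. By stationarity,
\[
\limsup_n\frac1n\sum_{i<n}\E|Y_i-Y_i^d|^2\le d\int_0^{1/d}\E\,\omega_g(|S(t)|)^2\dd t\to0\qquad(d\to\infty).
\]
Truncating $\zeta_i$ shows that $\limsup_nn^{-1}\sum\E|Y_{i-1}-Y_{i-1}^d|^2|\zeta_i|^2\to0$ too. For fixed $d$, $n^{-1/2}\sum Y_{i-1}^d\zeta_i$ converges in law to a left Riemann sum, which tends to the It\^o integral as $d\to\infty$. The same approximation applies to $\tilde g$.

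(b) By (\ref{cross}) for $\chi_0$ with $\nu=1$,
\[
\E|(e^{\ii\lambda\chi_0/a_n}-1)(e^{\ii\mu\cdot\zeta_0/\sqrt n}-1)|=o(1/n).
\]
Hence $\prod_{i\le nt}\E_{i-1}\exp(\ii\lambda\chi_i/a_n+\ii\mu\cdot\zeta_i/\sqrt n)$ converges in probability to the product of the stable and Gaussian characteristic functions at time $t$. Convergence of these products to the characteristic functions of a L\'evy process implies finite-dimensional convergence to that process \cite[Section VIII.1]{JS}.
\end{proof}

\begin{lemma}\label{occ}
Suppose that $\{\eps_i\}$ satisfies (MW) and $\sigma>0$. For every $\epsilon>0$ there is $\beta>0$ such that, for all large $n$ and every union $A$ of at most $\beta\sqrt n$ unit intervals, $n^{-1}\sum_{i\le n}P(S_i\in A)\le\epsilon$.
\end{lemma}

\begin{proof}
Use blocks of length $B=2^R$. We may enlarge $n$ to a multiple of $B$. Call a block good if its sum has modulus at least $t\sqrt B$ and all its partial sums have modulus at most $\sqrt B/t$. By the invariance principle we can fix $t>0$ so that, for all large $R$, a block is good with probability at least $1-\epsilon/4$.

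Let $\tilde A$ be the $2\sqrt B/t$-neighbourhood of $A$. Let $\Theta$ be the convex function with $\Theta(0)=0$ and $\Theta'(y)=\Leb(\tilde A\cap(-\infty,y])$, so that $0\le\Theta'\le C_R\beta\sqrt n$. The remainders
\[
\rho_b=\Theta(S_{(b+1)B})-\Theta(S_{bB})-\Theta'(S_{bB})(S_{(b+1)B}-S_{bB})
\]
are nonnegative, and $\rho_b\ge t^2B/2$ if block $b$ is good and visits $A$. When $C_R\beta\le1$, Lemma \ref{sew} applies with $z=\eps$, $Y_i=\Theta'(S_i)/\sqrt n$ and $K$ independent of $R$. It gives
\[
\E\sum_b\rho_b=\E\Theta(S_n)-\sqrt n\,\E A_R\le C_R\beta n+Cn\sum_{r\ge R}2^{-r/2}e_r .
\]
Since $n^{-1}\sum P(S_i\in A)\le\epsilon/4+2t^{-2}n^{-1}\E\sum_b\rho_b$, it suffices to take $R$ large and then $\beta$ small.
\end{proof}

Let $F$ be continuous, and let $\Pi_j$ be the partition of $J$ into $2^j$ intervals, open on the left, of equal $\tau$-length. For large $j$, each cell $\Delta\in\Pi_j$ satisfies
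\begin{equation}\label{cells}
F(\Delta)\le C2^{-j},\quad\text{and either}\quad|\Delta|\le C2^{-j/2}\ \text{ or }\ \Delta\subset\{|x|>2^{j/4}\}.
\end{equation}
Write $p_i(\Delta)=P(\eps_i\in\Delta|\F_{i-1})$ and $m_i(\Delta)=\one(\eps_i\in\Delta)-p_i(\Delta)$. The next lemma uses Ossiander's adaptive truncation \cite{Os}.

\begin{lemma}\label{chain}
Let $Y_{i-1}$ and $w_i\ge1$ be $\F_{i-1}$-measurable. Suppose that, for some $\gamma>0$, $p_i(\Delta)\le2^{-\gamma j}w_i$ for all $j$ and all $\Delta\in\Pi_j$. Put $M(x)=\sum_{i\le n}Y_{i-1}m_i(x)$.
\begin{itemize}
\item[(a)] If $J=\R$, then $P(\sup_x|M(x)|>y)\le CT/y+P(\sum Y_{i-1}^2w_i>T^2)$ for all $y,T>0$.
\item[(b)] If $Y_i$ and $\E w_i$ are uniformly bounded, then $M/\sqrt n$ is asymptotically equicontinuous.
\end{itemize}
\end{lemma}

\begin{proof}
By predictable stopping we may assume $\sum Y_{i-1}^2w_i\le T^2$. Put $t_j=T2^{-\gamma j/2}$, and let $x_j$ be the left endpoint of the cell of $\Pi_j$ containing $x$. We show that, if all $|Y_{i-1}|\le t_{j_0}$, then
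\begin{equation}\label{osc}
\E\sup_x|M(x)-M(x_{j_0})|\le CT2^{-\gamma j_0/4}.
\end{equation}
Taking $j_0=0$ gives (a). Taking $T$ to be a large multiple of $\sqrt n$, and then $j_0$ large, gives (b).

For predictable weights $|Y'_{i-1}|\le\min(|Y_{i-1}|,t_j)$, the Burkholder--Rosenthal inequality gives
\begin{equation}\label{ros}
\E\max_{\Delta\in\Pi_j}\Big|\sum_iY'_{i-1}m_i(\Delta)\Big|^4\le C\,\E\sum_{\Delta}\Big\{\Big(\sum_iY_{i-1}^2p_i(\Delta)\Big)^2+t_j^2\sum_iY_{i-1}^2p_i(\Delta)\Big\}\le CT^42^{-\gamma j}.
\end{equation}
Say that $i$ has class $j$ if $t_{j+1}<|Y_{i-1}|\le t_j$. Then
\[
M(x)-M(x_{j_0})=\sum_{j>j_0}\ \sum_{{\rm class}\,\ge j}Y_{i-1}m_i((x_{j-1},x_j])+\sum_{j\ge j_0}\ \sum_{{\rm class}\,j}Y_{i-1}m_i((x_j,x]).
\]
Each $(x_{j-1},x_j]$ is empty or a cell of $\Pi_j$, so (\ref{ros}) bounds the first sum. In the second, $|m_i((x_j,x])|\le m_i(\Delta)+2p_i(\Delta)$, where $x\in\Delta\in\Pi_j$. We apply (\ref{ros}) with weights $|Y_{i-1}|$ to the terms $m_i(\Delta)$. Finally,
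\[
\sum_{{\rm class}\,j}|Y_{i-1}|p_i(\Delta)\le2^{-\gamma j}T^2/t_{j+1}\le CT2^{-\gamma j/2}.
\]
Summing over $j$ proves (\ref{osc}).
\end{proof}

The last two lemmas concern linear processes. ``Short memory'' refers to the hypotheses of Theorem \ref{T3}, and ``long memory'' to those of Theorem \ref{T4}. Fourier methods for empirical processes and for occupation sums of linear processes go back at least to \cite{DS,GS} and \cite{Je}; here both frequencies must be handled together.

The function $\sqrt q$ is subadditive, increasing in $|s|$ and at most one, and $q(st)\le\max(1,s^2)q(t)$. Under short memory, choose $\kappa\in(\alpha/2,\min(\alpha,1))$ if $\alpha<2$, and $\kappa=1$ if $\alpha=2$. We use the following standard facts on domains of attraction \cite{IL}: $q$ is regularly varying at $0$ with index $\alpha$, $nq(1/a_n)\asymp1$, and for large $N$
\begin{equation}\label{doa}
|\phi(s)|\le e^{-cq(s)},\qquad\int|\phi|^N\le C/a_N,\qquad\E\max_{k\le N}|\eta_1+\dots+\eta_k|^\kappa\le Ca_N^\kappa .
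\end{equation}
The first two also use (L). By (\ref{short}), $\sum|c_j|^\kappa<\infty$. Under long memory, take $\kappa=1$. Then $|\phi(s)|\le(1+s^2)^{-c}$, so $\int|\phi|^N\le C/\sqrt N$. By Bernoulli's inequality, for any fixed $p$ and all sufficiently large finite sets $D$,
\begin{equation}\label{prod}
\prod_{j\in D}|\phi(y_j)|\le C_p\big(1+|D|^{1/2}\min_{j\in D}|y_j|\big)^{-p}.
\end{equation}

Put $c_r=0$ for $r<0$, $\bar c_r=c_0+\dots+c_r$ and $R_i=\eps_i-\eta_i$. Write $S_{i-1}=\sum_jb_{i,j}\eta_j$, where $b_{i,j}=\sum_{r=1}^{i-1}c_{r-j}$; this equals $\bar c_{i-1-j}$ for $1\le j<i$. Let $\Phi(s)=\E e^{\ii s\eps_0}$, and define
\[
\psi_k(s)=\prod_{r<k}\phi(sc_r),\qquad Z_{i,k}(s)=\{e^{\ii sc_k\eta_{i-k}}-\phi(sc_k)\}\exp\Big(\ii s\sum_{r>k}c_r\eta_{i-r}\Big).
\]
Then $\mathcal P_{i-k}e^{\ii s\eps_i}=\psi_kZ_{i,k}$. By Fourier inversion,
\begin{equation}\label{inv}
v_i(x)=-\frac1{2\pi\ii}\int e^{-\ii sx}V_i(s)\frac{\dd s}{s},\qquad V_i(s):=\phi(s)(e^{\ii sR_i}-\E e^{\ii sR_i})=\sum_{k\ge1}\psi_k(s)Z_{i,k}(s).
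\end{equation}

\begin{lemma}\label{dens}
Under short or long memory the following hold.
\begin{itemize}
\item[(a)] For $i\ge N_0$, given the $\eta_j$ with $j$ of one parity, $S_{i-1}$ has a density bounded by $C/a_i$. The variables $w_i=C(1+|R_i|^\kappa)$ satisfy the hypothesis of Lemma \ref{chain} with $J=\R$, and $\E h^2(S_{i-1})w_i\le C\|h\|_2^2/a_i$ for $i\ge N_0$.
\item[(b)] If infinitely many $c_r$ are nonzero, there is a finite set $\mathcal R$ of positive integers such that, for all $k\ge1$ and all real $\mu,s$,
\[
|\psi_k(s)|\prod_{r\in\mathcal R,\ r>k}|\phi(\mu\bar c_{r-1}+sc_r)|\le C(1+|s|)^{-20}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $1\le j\le i/2$, $|b_{i,j}|$ is of order $1$ under short memory and of order $a_i/\sqrt i$ under long memory. By H\"older's inequality, $\int\prod|\phi(\lambda b_{i,j})|\dd\lambda\le C/a_i$, where the product is over those $j$ of the other parity. This gives the density bound. Splitting $R_i$ into its even and odd parts gives the bound on $\E h^2(S_{i-1})w_i$. By (L) and Esseen's concentration inequality, $P(\eta_0\in\Delta)\le C|\Delta|^\delta$. Together with (\ref{cells}) and Markov's inequality, this gives $p_i(\Delta)\le2^{-\gamma j}w_i$ for $\gamma=\min(\delta/2,\kappa/4)$.

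(b) Since $c_r/\bar c_{r-1}\to0$, we can choose $\mathcal R$ with at least $20/\delta+2$ elements on which these ratios are nonzero and distinct. Then all but at most one of the numbers $|\mu\bar c_{r-1}+sc_r|$, $r\in\mathcal R$, are at least $c|s|$. For $r<k$, $\psi_k$ contains the factor $\phi(sc_r)$. So all but two elements of $\mathcal R$ contribute a factor at most $C(1+|s|)^{-\delta}$.
\end{proof}

The following inequality is the main step. It bounds the sum without using any smoothness of the weight.

\begin{lemma}\label{key}
Let $N_0$ be large, $N\ge N_0$, and let $\mathcal B$ be a set of integers in $(N,2N]$.
\begin{itemize}
\item[(a)] Under short memory, put $\varrho_k(s)=q(sc_k)^{1/2}\{|\psi_k(s)|+(1+|s|)^{-3}\}$. Then $\sum_{k\ge1}\int\varrho_k(s)\dd s/|s|<\infty$, and for $k\ge1$,
\[
\Big\|\sum_{i\in\mathcal B}h(S_{i-1})\psi_k(s)Z_{i,k}(s)\Big\|\le C\varrho_k(s)(N/a_N)^{1/2}\|h\|_2 .
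\]
\item[(b)] Under long memory, if $1<p<2$ and $H(3-2/p)>1$, then
\[
\E\sup_x\Big|\sum_{i\in\mathcal B}h(S_{i-1})v_i(x)\Big|\le C\{a_N^{1-1/p}\|h\|_p+(N/a_N)^{1/2}\|h\|_2\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{dens}(a), we may assume that $h(y)=\int\hat h(\lambda)e^{\ii\lambda y}\dd\lambda$ is a real Schwartz function. We expand the squared norm of the sum in (a), and that of $\sum h(S_{i-1})V_i(s)$ in (b), over pairs $i\le\ell$. Put $m=\ell-i$, and let $m_0$ be a large constant. By the Cauchy--Schwarz inequality and Lemma \ref{dens}(a), the pairs with $m\le m_0$ contribute at most $CN\|h\|_2^2/a_N$ times
\begin{equation}\label{diag}
q(sc_k)|\psi_k(s)|^2\ \text{ in (a)},\qquad\min(1,|s|)|\phi(s)|^2\ \text{ in (b)}.
\end{equation}

For $m>m_0$ we must integrate $|\hat h(\lambda)\hat h(\mu)|$ against the modulus of
\[
K_{k,k'}(\lambda,\mu)=\psi_k\overline{\psi_{k'}}\;\E\big[e^{\ii\lambda S_{i-1}-\ii\mu S_{\ell-1}}Z_{i,k}\overline{Z_{\ell,k'}}\big].
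\]
The expectation factorizes over the $\eta_j$. Put
\[
\omega_j=\lambda b_{i,j}-\mu b_{\ell,j}+sc_{i-j}\one(j<i-k)-sc_{\ell-j}\one(j<\ell-k').
\]
The variance of $e^{\ii y\eta_0}$ is at most $4q(y)$. Hence
\begin{equation}\label{kern}
|K_{k,k'}|\le C|\psi_k\psi_{k'}|\,\Gamma_{k,k'}\prod_{j\ne i-k,\ \ell-k'}|\phi(\omega_j)| ,
\end{equation}
where $\Gamma_{k,k'}^2=q(sc_k)q(sc_{k'})$ if $i-k=\ell-k'$, and otherwise
\[
\Gamma_{k,k'}^2=q(sc_k)q(sc_{k'})q(\omega_{i-k})q(\omega_{\ell-k'}).
\]
Suppose that infinitely many $c_r$ are nonzero. By Lemma \ref{dens}(b), $|\psi_{k'}|$ and the factors with $j=\ell-r$, $r\in\mathcal R$, $r>k'$, have product at most $C(1+|s|)^{-20}$. We also use disjoint sets $D_1,D_2\subset[1,N/2]$ of size at least $cN$, and a set $D_3\subset[i,i+m/2]$ of size at least $cm$. These sets avoid $i-k$ and $\ell-k'$, and they are disjoint from $\ell-\mathcal R$. Note that $b_{i,j}=0$ on $D_3$.

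\medskip
(a) Here $k'=k$. Let $\bar c=\sum c_r$. The coefficients $b_{i,j},b_{\ell,j}$ on $D_1\cup D_2$, and $b_{\ell,j}$ on $D_3$, are within $|\bar c|/10$ of $\bar c$. By (\ref{short}) and Markov's inequality, we can choose the sets so that
\[
\sqrt{q(c_{i-j})}+\sqrt{q(c_{\ell-j})}\le C/N\ \text{ on }D_2,\qquad\sqrt{q(c_{\ell-j})}\le C/m\ \text{ on }D_3 .
\]
Put $Q(\lambda,\mu)=\prod_{D_1}|\phi(\omega_j)|$. H\"older's inequality and (\ref{doa}) give
\begin{equation}\label{schur}
\sup_\mu\int Q\dd\lambda+\sup_\lambda\int Q\dd\mu\le C/a_N .
\end{equation}
Let $\rho=\max(|\lambda|,|\mu|)$. Since $|\omega_{\ell-k}|\le C\rho$ and $|\omega_{i-k}|\le C\rho+|sc_{m+k}|$,
\[
\Gamma_{k,k}\le Cq(sc_k)\{q(\rho)+\sqrt{q(sc_{m+k})}\}.
\]
We bound $q(\rho)\prod_{D_2\cup D_3}|\phi(\omega_j)|$ in three cases, with $C_1$ a large constant.

If $\sqrt{q(\rho)}\le C_1(1+|s|)/m$, it is at most $C\min\{1,(1+|s|)^2/m^2\}$.

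If this fails and $|\mu|/2\le|\lambda|\le2|\mu|$, subadditivity of $\sqrt q$ gives $q(\omega_j)\ge cq(\rho)$ on $D_3$. By (\ref{doa}), the bound is $C\min\{\pi_m(\lambda),\pi_m(\mu)\}$, where $\pi_m(y)=q(y)e^{-cmq(y)}$.

In the remaining case, $|\lambda b_{i,j}-\mu b_{\ell,j}|\ge c\rho$ on $D_2$, and so $q(\omega_j)\ge cq(\rho)$ there. The bound is $q(\rho)e^{-cNq(\rho)}\le C/N$.

Consequently
\[
|K_{k,k}|\le Cq(sc_k)(1+|s|)^{-20}Q(\lambda,\mu)\big[\beta_m+\min\{\pi_m(\lambda),\pi_m(\mu)\}\big],
\]
where $\beta_m=N^{-1}+\min\{1,(1+|s|)^2/m^2\}+\sqrt{q(sc_{m+k})}$. We have $\sum_{m\le N}\beta_m\le C(1+|s|)$ and $\sup_y\sum_{m\ge1}\pi_m(y)\le C$. Now use $2|\hat h(\lambda)\hat h(\mu)|\le|\hat h(\lambda)|^2+|\hat h(\mu)|^2$. In the term with $|\hat h(\lambda)|^2$, bound the minimum by $\pi_m(\lambda)$, integrate in $\mu$ by (\ref{schur}), and then sum over $m$. Treat the other term symmetrically. The total is at most $Cq(sc_k)(1+|s|)^{-19}N\|h\|_2^2/a_N$.

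If only finitely many $c_r$ are nonzero, then $c_{m+k}=0$ and $\omega_j$ does not involve $s$ on $D_2\cup D_3$. The first case is then unnecessary, we may take $\beta_m=1/N$, and we keep the factor $|\psi_k|^2$ in place of $(1+|s|)^{-20}$. With (\ref{diag}), this proves the inequality in (a).

It remains to check summability. For $|s|\le1$, Potter's bound gives $q(sc_k)\le C|s|^{\alpha/2}q(c_k)$. For $|s|>1$, each integral is finite because $|\psi_k|\le|\phi|$. For large $k$, either $c_k=0$ or $|\psi_k(s)|\le C|s|^{-3}$, and $q(sc_k)\le s^2q(c_k)$. So (\ref{short}) gives the claim.

\medskip
(b) Put $\gamma_m=\sum_k|c_kc_{k+m}|$. Then $\gamma_m\le Ca_m^2/m^2$ for $m\ge1$, and $\sum_{0\le r\le m}\gamma_r\le Ca_m^2/m$. Also $a_N/N\le Ca_m/m\le C$ for $m\le N$. Write $\lambda b_{i,j}-\mu b_{\ell,j}=(\lambda-\mu)b_{i,j}-\mu(b_{\ell,j}-b_{i,j})$, and put
\[
T=(1+|\lambda-\mu|a_N)(1+|\mu|a_m).
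\]
For $t=i$ and $t=\ell$,
\[
\sum_j|c_{t-j}|\,|\lambda b_{i,j}-\mu b_{\ell,j}|\le C\Big(|\lambda-\mu|\frac{a_N^2}N+|\mu|\frac{a_m^2}m\Big)\le C\frac{a_m}mT .
\]
The parts of $\omega_{i-k}$ and $\omega_{\ell-k'}$ that involve $s$ are at most $|sc_{k+m}|$ and $|sc_{k'-m}|$. Since $\sqrt{q(y)}\le C|y|$,
\[
\sum_{k,k'}\Gamma_{k,k'}\le Cs^2\Big\{\gamma_m+\Big(\frac{a_m}mT+|s|\gamma_m\Big)^2\Big\}\le Cs^2(1+|s|)^2\frac{a_m^2}{m^2}T^2 .
\]

On $D_3$ we have $b_{\ell,j}\asymp a_m/\sqrt m$ and $|c_{\ell-j}|\le Ca_m/m^{3/2}$. Hence
\[
\sqrt m\,|\omega_j|\ge c|\mu|a_m-C|s|\qquad(j\in D_3).
\]
On $D_2$ we have $b_{i,j}\asymp a_N/\sqrt N$, $|c_{i-j}|+|c_{\ell-j}|\le Ca_N/N^{3/2}$ and $|b_{\ell,j}-b_{i,j}|\le Cma_N/N^{3/2}$. Hence
\[
\sqrt N\,|\omega_j|\ge c|\lambda-\mu|a_N-C|\mu|a_m-C|s|\qquad(j\in D_2).
\]
Therefore $T\le C(1+|s|)^3(1+\sqrt N\min_{D_2}|\omega_j|)(1+\sqrt m\min_{D_3}|\omega_j|)^2$. By (\ref{prod}), $\prod_{D_2\cup D_3}|\phi(\omega_j)|\le C(1+|s|)^{12}T^{-4}$, uniformly in $k$ and $k'$. Substituting in (\ref{kern}),
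\[
\sum_{k,k'}|K_{k,k'}|\le Cs^2(1+|s|)^{-6}(a_m/m)^2\,T^{-2}.
\]

The inequalities of H\"older, Young and Hausdorff--Young give
\[
\iint|\hat h(\lambda)\hat h(\mu)|T^{-2}\dd\lambda\dd\mu\le Ca_N^{-1}a_m^{1-2/p}\|h\|_p^2 .
\]
Since $H(3-2/p)>1$, $\sum_{m\le N}a_m^{3-2/p}m^{-2}\le Ca_N^{3-2/p}/N$. So the pairs with $m>m_0$ contribute at most $Cs^2(1+|s|)^{-6}a_N^{2-2/p}\|h\|_p^2$. Add (\ref{diag}), take square roots, and integrate against $\dd s/|s|$ as in (\ref{inv}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemma \ref{mart} with $g\equiv1$ shows that $W_n(t,x)=n^{-1/2}\sum_{i\le nt}\zeta_i(x)+o_p(1)$. In case (i), (A1) then follows from the martingale invariance principle. Lemmas \ref{mart} and \ref{ito}(a) give (\ref{lim1}) in case (ii), and in case (i) for $g\in C^1$.

Now let $g$ be Lipschitz, and let $\{\eps_i\}$ satisfy (MW) with $\sigma>0$. Let $g_r$ be mollifications of $g$, and put $h=g-g_r$. As $r\to\infty$, $\|h\|_\infty\to0$ and $\|h'\|_1\to0$, while $\|h'\|_\infty\le C$. The limits in (\ref{lim1}) for $g_r$ converge to that for $g$, because Brownian motion has a bounded expected occupation density. It remains to show that
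\[
\lim_r\limsup_n\E\Big|n^{-1/2}\sum h(S_{i-1}/\sqrt n)u_i(x)\Big|=0 .
\]
By Lemma \ref{sew}, the part $\rho^{(m)}$ of the marks contributes at most $C\|\rho^{(m)}\|_{\MW}$, uniformly in $r$. So we may assume (G). The martingale part is at most $\|h\|_\infty\|\zeta_0\|$, and the boundary terms in (\ref{parts}) are negligible. For $D>0$, the last sum in (\ref{parts}) contributes at most
\[
C\,\E|\xi_0\eps_0|\one(|\xi_0|+|\eps_0|>D)+\frac Dn\sum_{i\le n}\E\,b(S_i),\qquad b(y)=\int_{y-D}^{y+D}|h'(z/\sqrt n)|\dd z .
\]
Here $b\le CD$, and the set $\{b>\epsilon\}$ is covered by at most $(2D+2)\sqrt n\|h'\|_1/\epsilon$ unit intervals. Apply Lemma \ref{occ}, and let $n\to\infty$, $r\to\infty$, $\epsilon\to0$ and $D\to\infty$, in this order.

Finally assume (A4), which implies (A3) on $J$. Choose $\kappa\in(0,1]$ with $\E|\eps_0|^\kappa<\infty$. We have $p_i(\Delta)\le F(\Delta)+|\Delta|^{1/2}\|v_i\|_{H^1(J)}$. So, by (\ref{cells}), Lemma \ref{chain}(b) applies with $w_i=C(1+\|v_i\|_{H^1(J)}+\E_{i-1}|\eps_i|^\kappa)$. This handles the $m_i$. For the $v_i$, Lemma \ref{sew} gives
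\begin{equation}\label{sob}
\E\Big\|n^{-1/2}\sum Y_{i-1}v_i\Big\|_{H^1(J)}\le C\|v\|_{\MW}.
\end{equation}
Under (G), the identity (\ref{parts}) and the estimate $\|Y_i-Y_{i-1}\|\le C/\sqrt n$ give instead the bound $C(\|\zeta_0\|+\|\xi_0\|)$, with $\zeta_0$ and $\xi_0$ valued in $H^1(J)$; this does not use (\ref{incr}). Either bound gives equicontinuity on compact intervals. If $J=\R$, apply the same bound on $\{|x|>A\}$. Its right side tends to zero as $A\to\infty$ by dominated convergence, and the $H^1$ norm controls the supremum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\chi_i$ be i.i.d., symmetric and integer-valued, with $P(\chi_0=0)>0$. In (a), take them bounded and nondegenerate, and put $a_n=\sqrt n$. In (b), take $P(|\chi_0|>y)\sim y^{-\alpha}$, and put $a_n=n^{1/\alpha}$ and $\omega(h)=h^{\alpha/2}$. Let $U_i$ be i.i.d., independent of the $\chi_i$, with a $C^\infty$ density supported in $[0,1/8]$. Put
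\[
\eta_i=\chi_i+U_i,\qquad\eps_i=\eta_i-U_{i-1}.
\]
Note that $U_{i-1}$ is the fractional part of $\eta_{i-1}$. The function $v_i(x)=P(\eta_i\le x+U_{i-1}|U_{i-1})-F(x)$ is bounded in $H^1(\R)$, and $\E_{i-2}v_i=0$. So (A4) holds with (G). Since $S_i=\chi_1+\dots+\chi_i+U_i-U_0$, the remaining conditions hold too; in (b), (A1) follows from Lemma \ref{ito}(b).

For a sequence $n_k$ to be chosen, put $\omega_k=\omega(1/a_{n_k})$ and
\[
g(y)=\sum_k\omega_k\sin(2\pi a_{n_k}y).
\]
We require $\omega_{k+1}\le\min\{\omega_k/2,1/(kn_k)\}$ and $a_{n_{k+1}}\omega_{k+1}\ge2a_{n_k}\omega_k$. Splitting the series where $a_{n_k}|y-z|$ passes $1$, and using concavity, gives $|g(y)-g(z)|\le C\omega(|y-z|)$. The constant can be removed by scaling $g$.

Consider $\alpha_n(0)/\sqrt n$ at $n=n_k$. The terms of $g$ after the $k$th contribute $O(1/k)$. Since the $\chi_i$ are integers, the $k$th term contributes
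\[
\frac{\omega_k}{\sqrt n}\sum_{i\le n}\sin\{2\pi(U_{i-1}-U_0)\}u_i(0)=\sqrt n\,\omega_k\{\mathcal E(U_0)+o(1)\}\quad\text{a.s.},
\]
by the ergodic theorem. Here $\mathcal E(y)=P(\chi_0=0)\operatorname{Cov}\big(\sin\{2\pi(U_1-y)\},F_U(U_1)\big)$, and $F_U$ is the distribution function of $U_1$. Both functions in this covariance increase on $[0,1/8]$, so $\mathcal E\ge c>0$ there.

The terms before the $k$th form a smooth weight $g_{k-1}$, to which Theorem \ref{T1} applies. We choose $n_k$ large given $g_{k-1}$. In (a), $\sqrt n\,\omega(1/\sqrt n)\to\infty$, so we can arrange that $\alpha_{n_k}(0)/\sqrt{n_k}\to\infty$ in probability. In (b), $\sqrt{n_k}\,\omega_k=1$. Since $g_{k-1}\to g$ uniformly, we can arrange that the contribution of $g_{k-1}$ converges in law to $\int g(S(t-))\dd W(t,0)$. The whole statistic exceeds this contribution by $c/2$ with probability tending to one, so it cannot have the same limit law.
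\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Step 1: the limit processes.} By (\ref{doa}) and $\sum|c_j|^\kappa<\infty$,
\begin{equation}\label{max}
\E\max_{i\le n}|S_i|^\kappa\le Ca_n^\kappa .
\end{equation}
Truncating the filter gives $\bar S_n(t)=\bar c\,a_n^{-1}\sum_{i\le nt}\eta_i+o_p(1)$. By (\ref{inv}), $\sum_k\|\mathcal P_0u_k(x)\|<\infty$. Hence $W_n$ is approximated by the martingale with differences $\zeta_i(x)=\sum_{k\ge i}\mathcal P_iu_k(x)$. Now (A1) follows from the martingale invariance principle if the variance is finite. Otherwise (A1) and the independence of $S$ and $W$ follow from Lemma \ref{ito}(b).

If the variance is infinite, (\ref{tails}) also holds with $\nu=1$. Its second part follows from $\E|\eps_0|^\kappa<\infty$. For the first, split each $\eta_j$ at level $a_n$. Minkowski's inequality for the small parts, and subadditivity of $|\cdot|^\kappa$ for the large parts, give
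\[
\E\min(\eps_0^2/a_n^2,1)\le Cq(1/a_n)+Ca_n^{-\kappa}\E|\eta_0|^\kappa\one(|\eta_0|>a_n)\le C/n .
\]

\emph{Step 2: a bound for bounded weights.} For a set $\Omega$ of pairs $(k,s)$, let $v_i^\Omega$ be the part of (\ref{inv}) with $(k,s)\in\Omega$. Let $C_\Omega$ be the corresponding part of $\sum_k\int\varrho_k\dd s/|s|$. Lemma \ref{key}(a) gives
\begin{equation}\label{block}
\E\sup_x\Big|\sum_{i\in\mathcal B}h(S_{i-1})v_i^\Omega(x)\Big|\le CC_\Omega(N/a_N)^{1/2}\|h\|_2 .
\end{equation}
Let $g$ be bounded, $n'\le n$ and $T\ge1$. Divide $(N_0,n']$ into dyadic blocks $(N,2N]$, the last possibly incomplete, and put $T_N=T(n'/N)^{1/2}$. By (\ref{max}), outside an event of probability $CT^{-\kappa}$, we have $\max_{i\le2N}|S_i|\le T_Na_N$ for every block. Apply (\ref{block}) to $h(y)=g(y/a_n)\one(|y|\le T_Na_N)$ and sum over the blocks. This yields
\begin{equation}\label{bdd}
P\Big(\sup_x\Big|\sum_{N_0<i\le n'}Y_{i-1}v_i^\Omega(x)\Big|>y\Big)\le CT^{-\kappa}+CC_\Omega\|g\|_\infty\sqrt{Tn'}/y .
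\end{equation}

\emph{Step 3: smooth weights.} Let $v_i^K$ correspond to $k\le K$ and $1/K\le|s|\le K$. It is bounded in $H^1(\R)$ by Plancherel's theorem, and it satisfies (G) because $\E_{i-K-1}v_i^K=0$. So (\ref{exp}) holds for the marks $m_i(x)+v_i^K(x)$. Their weighted sums are asymptotically equicontinuous, by Lemmas \ref{chain}(b) and \ref{dens}(a) and the argument following (\ref{sob}). By (\ref{bdd}), the contribution of $v_i-v_i^K$ is uniformly negligible as $K\to\infty$.

Moreover, $\sum_k\|\mathcal P_0(v_k-v_k^K)(x)\|\to0$. Hence the martingale differences in (\ref{exp}) converge to $\zeta_i(x)$. When the variance is finite, the constants converge to $\Lambda(x)$, since $\sum_{k\ge1}|\E\eps_0z_k|\le\|\eta_0\|\sum_j|c_j|\sum_k\|\mathcal P_0z_k\|$. Lemma \ref{ito}(a) now proves (\ref{lim2}) for smooth $g$.

\emph{Step 4: general weights.} Let $g_r$ be mollifications of $g$, so that $\|g-g_r\|_2\to0$. Suppose first that $\alpha>1$. Then
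\[
\sum_{i\le n}a_n/a_i\le Cn,\qquad\sum_{N\le n\ \rm dyadic}(Na_n/a_N)^{1/2}\le C\sqrt n .
\]
By (\ref{block}) and Lemmas \ref{chain}(a) and \ref{dens}(a), the terms $i>N_0$ of $\alpha_n$ with weight $g-g_r$ contribute $O_p(\sqrt n\|g-g_r\|_2)$, uniformly in $x$ and $r$. The terms $i\le N_0$ are $o_p(\sqrt n)$. Indeed, $g(0)$ is finite, each $S_i$ with $i\ge1$ has a density, and $\Leb\{y:|g(y/a_n)|>\epsilon\sqrt n\}\le Ca_n/(\epsilon^2n)\to0$.

If $\alpha\le1$, the same bound holds for the terms $i>tn$, with a constant depending on $t>0$. The weights $g-g_r$ are uniformly bounded on some interval $[-b,b]$. By (\ref{max}), $\max_{i\le tn}|S_i|\le ba_n$ with probability close to one when $t$ is small. On this event, (\ref{bdd}) and Lemma \ref{chain}(a) bound the terms $i\le tn$ by $O_p(\sqrt{tn})$, uniformly in $x$ and $r$.

In both cases, the bound $Ct^{-1/\alpha}$ on the density of $S(t)$ gives $\int_0^1(g-g_r)^2(S(t))\dd t\to0$ in probability; for $\alpha\le1$ we again use boundedness near the origin. So the limits in (\ref{lim2}) for $g_r$ converge in probability to that for $g$. Finite-dimensional convergence and asymptotic equicontinuity therefore pass from $g_r$ to $g$.
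\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
\emph{(a) implies (b).} First let $g$ be smooth. By Lemmas \ref{chain}(a) and \ref{dens}(a), the $m_i$ contribute $O_p(\sqrt n)=o_p(a_n)$ uniformly in $x$. By Taylor's formula,
\[
a_n^{-1}\sum Y_{i-1}\eps_i=G(S_n/a_n)+O_p(n/a_n^2).
\]
It remains to treat $r_i(x)=v_i(x)+f(x)\eps_i$. This is given by (\ref{inv}) with $V_i(s)$ replaced by $V_i^*(s)=V_i(s)-\ii s\Phi(s)\eps_i$. For $k\ge1$, put
\[
d_k(s):=\|\mathcal P_{i-k}V_i^*(s)\|=\|\psi_k(s)Z_{i,k}(s)-\ii s\Phi(s)c_k\eta_{i-k}\|,
\]
and put $d_0(s)=|s\Phi(s)|\,\|\eta_0\|$ and $d_k=0$ for $k<0$. As $y\to0$, $\{e^{\ii y\eta_0}-\phi(y)\}/y\to\ii\eta_0$ in $L^2$. As $k\to\infty$, $\psi_k\to\Phi$ and $\sum_{r>k}c_r\eta_{i-r}\to0$ in probability. Hence $d_k(s)=o(|c_k|)$ for each $s$. Also $d_k(s)\le C\min(|s|,|s|^{-\delta})$ for every $k$, with an extra factor $|c_k|$ for large $k$. Now
\[
\Big\|\sum_{i\le n}V_i^*(s)\Big\|^2\le\sum_j\Big(\sum_{i\le n}d_{i-j}(s)\Big)^2,\qquad\sum_j\Big(\sum_{i\le n}|c_{i-j}|\Big)^2\le Ca_n^2 .
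\]
So dominated convergence in $s$ gives
\[
\Xi_n:=\max_{k\le n}\Big\|\sup_x\Big|\sum_{i\le k}r_i(x)\Big|\,\Big\|=o(a_n).
\]
In $\sum Y_{i-1}r_i$, freeze the weight at the start of each block of length $2^j$, and telescope over $j$. Since $\|Y_{i+k}-Y_i\|\le Ca_k/a_n$,
\[
\E\sup_x\Big|\sum_{i\le n}Y_{i-1}r_i(x)\Big|\le C\Xi_n+C\sum_{2^j<n}\frac n{2^j}\,\frac{a_{2^j}}{a_n}\,\Xi_{2^j}=o(a_n).
\]
The last step holds because $a_k^2/k$ is regularly varying with positive index. This proves (b) for smooth $g$.

Now let $g$ have compact support and satisfy (a), and put $\mathcal L(z)=\Leb\{|g|>z\}$. Then $\mathcal L(z)$ is of smaller order than a regularly varying function of index $-1/H\in(-2,-1)$. So $g\in L^p$ for all $p\in[1,1/H)$. By Karamata's theorem, $\tilde g_n=g\one(|g|\le a_n)$ satisfies $n\|\tilde g_n\|_2^2=o(a_n^2)$. Since $H(3-2H)>1$, we can choose $p\in(1,1/H)$ with $H(3-2/p)>1$.

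The terms $i\le N_0$ of $\alpha_n$ are $o_p(a_n)$, because each $S_i$ with $i\ge1$ has a density and $a_n\mathcal L(\epsilon a_n)\to0$. In the other terms we may replace $g$ by $\tilde g_n$, since
\[
\sum_{N_0<i\le n}P(|Y_{i-1}|>a_n)\le C\mathcal L(a_n)\sum_{i\le n}a_n/a_i\le Cn\mathcal L(a_n)\to0 .
\]
Take a smooth compactly supported $g_*$ with $\|g-g_*\|_p\le\epsilon$. Sum Lemma \ref{key}(b) over dyadic blocks, and use Lemmas \ref{chain}(a) and \ref{dens}(a). The terms $i>N_0$ with weight $\tilde g_n-g_*$ then contribute, uniformly in $x$,
\[
O_p\big(a_n\|\tilde g_n-g_*\|_p+\sqrt n\,\|\tilde g_n-g_*\|_2\big)=O_p\big(a_n(\epsilon+o(1))\big).
\]
The primitives of $g$ and $g_*$ differ by at most $\epsilon|y|^{1-1/p}$ at $y$, and $f$ is bounded. Letting $\epsilon\to0$ gives (b).

\emph{(b) implies (c)}, because $f$ is bounded and continuous and $G$ is continuous.

\emph{(c) implies (a).} The $\eps_i$ are a.s.\ distinct and $F$ is continuous, so the jumps of $\alpha_n$ are exactly the $Y_{i-1}$. By (c), $\max_{i<n}|Y_i|=o_p(a_n)$. Suppose that (a) fails. Along a subsequence there are then sets $A_n\subset[-A,A]\cap\{|g|>a_n\}$ of measure $c/n$. Let $\mathcal N$ be the number of $i\in(n/2,n]$ with $S_{i-1}/a_n\in A_n$.

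By (\ref{prod}), the characteristic functions of $S_k/a_k$, for large $k$, have a common integrable bound. Their densities therefore converge uniformly to a normal density, and $\E\mathcal N\asymp1$. For large $m$, the density of $S_{i-1+m}$ given $\F_{i-1}$ is at most $C/a_m$, as in Lemma \ref{dens}(a). Hence
\[
\E\mathcal N^2\le C\,\E\mathcal N\Big(1+\sum_{m\le n}\frac{a_n}{na_m}\Big)\le C .
\]
Thus $P(\mathcal N\ge1)\ge(\E\mathcal N)^2/\E\mathcal N^2$ stays bounded away from zero. This contradicts $\max_{i<n}|Y_i|=o_p(a_n)$.
\end{proof}

\end{document}
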